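\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\EIH}{\mathtt{ExInHy}}
\newcommand{\dha}{d_{\mathrm{haus}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\sd}{\mathbin{\triangle}}
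\DeclareMathOperator{\erg}{erg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title[The edge space of an exchangeable interval hypergraph]{Exchangeable interval hypergraphs and the metric geometry of their edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerstenberg showed that every ergodic exchangeable interval hypergraph on $\bN$ arises by sampling from a compact family of subintervals of $(0,1)$. Many families give the same law. We prove that two families do so exactly when they are isometric as pointed metric spaces, with distance $|I\sd J|$ and base point $\emptyset$. The resulting bijection is a homeomorphism for the Gromov--Hausdorff topology, and the metric space is the almost sure limit of the edge sets under the normalized Hamming distance. Both directions come with estimates of optimal order: $n$ nodes determine the space up to an error of order $n^{-1/2}$, and the law on $n$ nodes is a Lipschitz function of the space with constant of order $n^3$.

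The main tool is a linear stability version of a theorem of Fulkerson and Gross: if the pairwise intersection lengths of two families of intervals agree up to $\varepsilon$, then one rearrangement of $(0,1)$ matches all the intervals up to $C\varepsilon$, however many there are. We also remove the assumption that all singletons are edges, and determine the ergodic laws and their topology in that generality.
\end{abstract}
\maketitle

\section{introduction}

De Finetti's theorem for $\{0,1\}$-valued sequences has three parts. Every exchangeable law is a mixture of coin-tossing laws. These laws correspond bijectively and bicontinuously to their success probabilities. Finally, the success probability can be read off from the sequence as an almost sure limit. Kingman's theory \cite{kingman} does the same for partitions. For interval hypergraphs the first part is due to Gerstenberg \cite{ger}. The present paper supplies the other two. We begin with the objects of \cite{ger}, writing $[n]=\{1,\dots,n\}$.

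\begin{definition}\label{def:ih}
An \emph{interval hypergraph on $[n]$} is a set $\mathtt H$ of subsets of $[n]$, called edges, such that
\begin{enumerate}[(i)]
\item $\emptyset\in\mathtt H$, and some linear order on $[n]$ makes every edge an interval;
\item every singleton is an edge.
\end{enumerate}
An order as in (i) is called \emph{admissible}.
\end{definition}

\begin{definition}
An \emph{exchangeable interval hypergraph} (EIH) is a random sequence $H=(H_n)_{n\in\bN}$ of interval hypergraphs on $[n]$ such that $H_n=\{e\cap[n]:e\in H_{n+1}\}$ and the law of $H_n$ is invariant under permutations of $[n]$. The laws of EIHs form a compact convex set $\EIH$ under weak convergence. Its extreme points are the \emph{ergodic} laws, for which the $\sigma$-field of events invariant under finite permutations is trivial. We denote the set of these laws by $\erg(\EIH)$.
\end{definition}

We write $|A|$ for Lebesgue measure and $\#e$ for cardinality. Let $\bT$ be the set of open subintervals of $(0,1)$, including $\emptyset$, with the metric $d(I,J)=|I\sd J|$. Let $\cK$ be the set of compact subsets of $\bT$ that contain $\emptyset$, with the Hausdorff distance $\dha$. Throughout, $U_1,U_2,\dots$ are iid uniform on $(0,1)$. The \emph{trace} of $A\subseteq\bR$ on $u\in\bR^n$ is $\tr_u(A)=\{i\in[n]:u_i\in A\}$, and we write $\tr_n$ when $u=(U_1,\dots,U_n)$. For $K\in\cK$ put
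\[
H_n(K):=\{\tr_n(I):I\in K\}\cup\{\{i\}:i\in[n]\}.
\]
Let $P^n_K$ be the law of $H_n(K)$, and $P_K$ the law of the whole sequence.

\begin{theorem*}[{\cite[Theorem 1.5 and Corollary 2.6]{ger}}]
The map $K\mapsto P_K$ is a continuous surjection from $\cK$ onto $\erg(\EIH)$, and the law of every EIH is a mixture of the laws $P_K$.
\end{theorem*}

As noted in \cite{ger}, this map is far from injective. One can reflect $K$, or permute and reflect suitable parts of it on all scales. One can also fold it: the families $\{(0,t):0\le t\le1\}$ and $\{(t,1-t):0\le t\le\frac12\}$ give the same law. The homeomorphism and the almost sure convergence proved in \cite{ger} concern erased-interval processes, which carry an admissible order as extra data. To describe the hypergraph itself we need a quantity that does not refer to an order.

\begin{definition}
The \emph{edge space} $X(\mathtt H)$ of an interval hypergraph on $[n]$ is the set $\mathtt H$ with the metric $\#(e\sd f)/n$ and the base point $\emptyset$. The edge space $X(K)$ of $K\in\cK$ is $(K,d)$ with the base point $\emptyset$. Both are considered up to isometries that preserve the base point.
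\end{definition}

An edge space carries no nodes, no order and no measure. It is nevertheless a complete invariant.

\begin{theorem}\label{thm:start}
For $K,K'\in\cK$ one has $P_K=P_{K'}$ if and only if $X(K)=X(K')$. Moreover, $P_{K_m}\to P_K$ weakly if and only if $X(K_m)\to X(K)$ in the pointed Gromov--Hausdorff distance.
\end{theorem}

The closest earlier result concerns hierarchies, in which any two edges are nested or disjoint. Exchangeable hierarchies were represented by Forman, Haulk and Pitman \cite{fhp}, and Forman \cite{forman} found a bijection between their ergodic laws and a class of weighted real trees. For binary trees, L\"ohr and Winter \cite{lw} identified convergence of sampled shapes with a Gromov-weak convergence. See also \cite{fls} for coalescents. These descriptions rely on a tree structure, which interval hypergraphs lack. General functional representations that cover set systems are given in \cite{ger2}.

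On the combinatorial side, Fulkerson and Gross \cite{fg} showed that a finite interval hypergraph is determined up to isomorphism by the sizes of the pairwise intersections of its edges. The implication from $X(K)=X(K')$ to $P_K=P_{K'}$ is a continuous form of their theorem. Our estimates need a version that tolerates errors and is uniform in the number of edges. With it, the Gromov--Hausdorff distance plays the role that the cut distance plays for graph limits \cite{lovasz}.

Section \ref{sec:main} states the results, including the classification without assumption (ii) of Definition \ref{def:ih}. They are proved in Section \ref{sec:proofs}, except for the stability estimate, which is proved in Section \ref{sec:rearr}. Section \ref{sec:appl} contains applications. We end the introduction with some preliminaries.

\subsection{Intervals and the triangle}
In \cite{ger} an interval is a point of the triangle $\{0\le x\le y\le1\}$, and the parameters are the compact subsets that contain the diagonal. Since
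\[
d\big((x,y),(x',y')\big)=\min\big\{|x-x'|+|y-y'|,\ (y-x)+(y'-x')\big\},
\]
the space $\bT$ is this triangle, with the $\ell^1$-metric and with the diagonal collapsed to a point. Thus $\cK$ is the parameter space of \cite{ger}, and both $\bT$ and $\cK$ are compact.

The intersection of finitely many intervals equals the intersection of at most two of them. Hence, for every finite measure $\nu$ and every finite non-empty $F\subseteq\bT$,
\begin{equation}\label{eq:helly}
\nu\Big(\bigcap_{I\in F}I\Big)=\min_{I,J\in F}\nu(I\cap J),\qquad
2\nu(I\cap J)=\nu(I\sd\emptyset)+\nu(J\sd\emptyset)-\nu(I\sd J).
\end{equation}
Two sets \emph{overlap} if they intersect and neither contains the other. A family is \emph{laminar} if no two of its members overlap.

\subsection{Pointed metric spaces}
A \emph{correspondence} between pointed spaces $(X,d,o)$ and $(X',d',o')$ is a set $R\subseteq X\times X'$ that contains $(o,o')$ and projects onto both factors. Put
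\[
\dis(R):=\sup_{(x,x'),(y,y')\in R}|d(x,y)-d'(x',y')|,\qquad \dgh(X,X'):=\tfrac12\inf_R\dis(R).
\]
This is a metric on the isometry classes of compact pointed spaces; see \cite[Chapter 7]{bbi}. Isometries are always understood to be bijective and to preserve the base point.

\section{main results}\label{sec:main}

Let $\fX:=\{X(K):K\in\cK\}$ be the set of compact pointed metric spaces that embed isometrically into $(\bT,\emptyset)$, equipped with $\dgh$. It is compact, because $\dgh(X(K),X(K'))\le\dha(K,K')$.

It also contains all finite edge spaces. Given $\mathtt H$ on $[n]$ with an admissible order, replace the edge consisting of the nodes of ranks $a,\dots,b$ by the interval $((a-1)/n,b/n)$, and keep $\emptyset$. We call the resulting $K\in\cK$ the \emph{scaled family}. It satisfies $X(K)=X(\mathtt H)$.

Our first result contains Theorem \ref{thm:start}.

\begin{theorem}\label{thm:main}
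The law $P_K$ depends only on $X=X(K)$, and we denote it by $P_X$. The map
\[
\fX\longrightarrow\erg(\EIH),\qquad X\longmapsto P_X,
\]
is a homeomorphism. For every EIH $H$, the edge spaces $X(H_n)$ converge almost surely to a random element $X_\infty$ of $\fX$. The conditional law of $H$ given $X_\infty$ is $P_{X_\infty}$, and $X_\infty$ generates the invariant $\sigma$-field of $H$ up to null sets.
\end{theorem}

In particular the mixing measure of an EIH is unique, since it is the law of $X_\infty$. By compactness we obtain a description of the whole simplex.

\begin{corollary}
The map $\mu\mapsto\int P_X\,d\mu(X)$ is an affine homeomorphism from the probability measures on $\fX$ onto $\EIH$.
\end{corollary}

Next we explain what closeness of edge spaces means for the intervals themselves. A \emph{rearrangement} is a map $\varphi$ that cuts $(0,1)$ into finitely many intervals and permutes them by translations; the cut points are ignored. Define
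\[
\delta(K,K'):=\inf_\varphi\,\dha\big(\{\varphi(I):I\in K\},K'\big),
\]
where the Hausdorff distance refers to the distance $|A\sd B|$ between Borel sets.

\begin{theorem}\label{thm:stab}
There is an absolute constant $C$ such that, for all $K,K'\in\cK$,
\[
\dgh\big(X(K),X(K')\big)\le\delta(K,K')\le C\,\dgh\big(X(K),X(K')\big).
\]
\end{theorem}

This leads to a quantitative form of Theorem \ref{thm:main}. We write $\dtv(P,Q)=\sup_A|P(A)-Q(A)|$.

\begin{theorem}\label{thm:rates}
Let $C$ be the constant of Theorem \ref{thm:stab}.
\begin{enumerate}[a)]
\item For all $n$ and all $X,X'\in\fX$,
\[
\dtv(P^n_X,P^n_{X'})\le18\,C\,n^3\,\dgh(X,X').
\]
\item If $H$ has law $P_X$, then for all $n$ and $t>0$,
\[
\bP\big(\dgh(X(H_n),X)>t+1/n\big)\le2\exp(-nt^2/2).
\]
\item Both orders are optimal. There is $c>0$ such that, for every large $n$, some pair in $\fX$ satisfies $\dgh(X,X')\le n^{-3}$ and $\dtv(P^n_X,P^n_{X'})\ge c$, and another pair satisfies $\dgh(X,X')\ge cn^{-1/2}$ and $\dtv(P^n_X,P^n_{X'})\le\frac12$.
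\end{enumerate}
\end{theorem}

\subsection{Missing singletons}
A \emph{general} EIH is defined as before, but without condition (ii) of Definition \ref{def:ih}. This case is left aside in \cite[Section 2.1]{ger}, where it is explained that the method used there breaks down.

One expects an additional coin toss for each singleton. However, the bias of that coin is a poor parameter, because short intervals also produce singletons. For example, the traces of a partition into $m$ equal intervals converge in law to the hypergraph of all singletons, although no coin is tossed and the families tend to $\{\emptyset\}$. We therefore weight the bias by
\[
\ell_K(u):=\inf\big(\{|I|:u\in I\in K\}\cup\{1\}\big).
\]
Let $\cK^*$ be the set of pairs $(K,q)$ with $K\in\cK$, $q\in L^2(0,1)$ and $0\le q\le\ell_K$. We use the Hausdorff topology for $K$ and the weak topology for $q$. The function $(K,u)\mapsto\ell_K(u)$ is upper semicontinuous. By Fatou's lemma the constraint $q\le\ell_K$ is therefore closed, so $\cK^*$ is compact and metrizable.

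Let $V_1,V_2,\dots$ be iid uniform and independent of $(U_i)$. Denote by $P_{K,q}$ the law of the sequence
\[
H_n(K,q):=\{\tr_n(I):I\in K\}\cup\big\{\{i\}:i\in[n],\ V_i\,\ell_K(U_i)\ge q(U_i)\big\}.
\]
The function $q$ defines a second pseudometric $d_q(I,J)=\int_{I\sd J}q$ on $K$. Write $\dis^*(R)$ for the distortion of a correspondence with respect to the second pseudometrics, and put
\[
d^*\big((K,q),(K',q')\big):=\Big|\int_0^1q-\int_0^1q'\Big|+\tfrac12\inf_R\max\{\dis(R),\dis^*(R)\}.
\]
This formula makes sense, and obeys the triangle inequality, for any pointed sets equipped with two bounded pseudometrics and a number.

\begin{theorem}\label{thm:general}
The ergodic laws of general EIHs are exactly the laws $P_{K,q}$ with $(K,q)\in\cK^*$, and the law of every general EIH is a mixture of them. The following are equivalent:
\begin{enumerate}[(i)]
\item $P_{K,q}=P_{K',q'}$;
\item $d^*((K,q),(K',q'))=0$;
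\item $\int q=\int q'$, and some isometry $f:K\to K'$ also carries $d_q$ to $d_{q'}$.
\end{enumerate}
Moreover, $P_{K_m,q_m}\to P_{K,q}$ if and only if $d^*((K_m,q_m),(K,q))\to0$.
\end{theorem}

The case $q=0$ is Theorem \ref{thm:start}. For $K=\{\emptyset\}$ only the number $\int q$ remains, and we are back at de Finetti's theorem.

\section{proofs}\label{sec:proofs}

We collect the auxiliary statements first. The opening one is a variant of the lemma on random rectangles in \cite[Section 4]{ger}, which is proved there by means of the Sorgenfrey plane. Call $u\in(0,1)^n$ \emph{generic for $K$} if its coordinates are distinct and the following holds: whenever $\emptyset\ne I\in K$ and $\tr_u(I)\subseteq S\subseteq\tr_u(\bar I)$, there are $J\in K$ arbitrarily close to $I$ with $\tr_u(J)=\tr_u(\bar J)=S$.

\begin{lemma}\label{lem:generic}
For every $K\in\cK$, almost every $u$ is generic.
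\end{lemma}

\begin{proof}
Fix $S\subseteq[n]$ and rationals $a<a'<z<b<b'$. Let $Q$ be the compact set of all $(x,y)\in K$ with $x\in[a,a']$ and $y\in[b,b']$. Put
\begin{align*}
A&=\{u\in\bR^n:\tr_u(I)\subseteq S\subseteq\tr_u(\bar I)\text{ for some }I\in Q\},\\
O&=\{u\in\bR^n:\tr_u(I)=S=\tr_u(\bar I)\text{ for some }I\in Q\}.
\end{align*}
Then $A$ is closed and $O$ is open. As there are countably many choices, it suffices to show that $A\setminus O$ is null.

Fix an open orthant with apex $(z,\dots,z)$. Let $v\in\{-1,1\}^n$ be the direction which, in this orthant, moves the coordinates in $S$ towards $z$ and all others away from $z$. Every member of $Q$ contains $z$. So if $u\in A$, $t>0$, and both $u$ and $u+tv$ lie in the orthant, then $u+tv\in O$. Within the orthant, each line of direction $v$ thus meets $A\setminus O$ at most once. Fubini's theorem completes the proof.
\end{proof}

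For generic $u$, a non-empty trace of $K$ survives small perturbations of a suitable interval $J\in K$. It is therefore a trace of every dense subset of $K$, and of every $K'$ close enough to $K$.

\begin{lemma}\label{lem:lln}
Let $\Delta_n=\sup_{x\in[0,1]}|n^{-1}\#\{i\le n:U_i\le x\}-x|$. For every $K\in\cK$,
\[
\dgh\big(X(H_n(K)),X(K)\big)\le2\Delta_n+1/n.
\]
\end{lemma}

\begin{proof}
Relate $I\in K$ to $e\in H_n(K)$ if $\#(\tr_n(I)\sd e)\le1$. This is a correspondence, since singletons are related to $\emptyset$. Each set $I\sd J$ is a disjoint union of at most two intervals, so its empirical measure is within $4\Delta_n$ of its length. The distortion is therefore at most $4\Delta_n+2/n$.
\end{proof}

The next statement is the stability version of the Fulkerson--Gross theorem.

\begin{proposition}\label{prop:stab}
There is an absolute constant $C_0$ with the following property. Let $\varepsilon>0$, and let $I_1,\dots,I_N$ and $I'_1,\dots,I'_N$ in $\bT$ satisfy
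\[
\big||I_r\cap I_s|-|I'_r\cap I'_s|\big|\le\varepsilon\qquad\text{for all }r,s\in[N].
\]
Then there is a rearrangement $\varphi$ with $|\varphi(I_r)\sd I'_r|\le C_0\varepsilon$ for all $r$.
\end{proposition}

\begin{proof}
This is the subject of Section \ref{sec:rearr}.
\end{proof}

After a rearrangement, each interval differs from its partner on a small exceptional set. These sets may together cover $(0,1)$, so a sample cannot avoid all of them. The next two lemmas show that, with high probability, each edge has at least one representative whose exceptional set is avoided. We treat one endpoint at a time.

\begin{lemma}\label{lem:one}
Let $Z_1,\dots,Z_m$ be iid uniform on a compact interval $W$. Let $Y\subseteq W$ be finite, and for $y\in Y$ let $D_y$ be a Borel set with $|D_y|\le\varepsilon$. With probability at least $1-9m^2\varepsilon/|W|$, every component of $W\setminus\{Z_1,\dots,Z_m\}$ that meets $Y$ contains some $y\in Y$ for which $D_y$ contains no $Z_i$.
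\end{lemma}

\begin{proof}
By scaling, assume $W=[0,1]$. Write $Y=\{y_1<\dots<y_k\}$, and put $y_0=0$ and $y_{k+1}=1$. For the two outer components we use $y_1$ and $y_k$. This fails with probability at most $2m\varepsilon$.

For $z<z'$ let $y(z,z')$ be the smallest $y\in Y\cap(z,z')$ with $z,z'\notin D_y$, if there is one. Put
\[
w(z)=\sum_{j=1}^k(y_{j+1}-y_{j-1})1_{D_{y_j}}(z),\qquad\text{so that}\qquad\int_0^1w\le2\varepsilon.
\]
If $(z,z')$ meets $Y$ but $y(z,z')$ does not exist, then
\[
z'-z\le\sum_{j\in[k]:\,z<y_j<z'}(y_{j+1}-y_{j-1})\le w(z)+w(z').
\]
For a pair of sample points this forces $|Z_i-Z_j|\le2w(Z_i)$ for some $i\ne j$. That event has probability at most $8m(m-1)\varepsilon$.

It remains to deal with the other sample points. Fix $l$ and delete $Z_l$. The remaining points form at most $m$ consecutive pairs $(z,z')$, and the corresponding points $y(z,z')$ are independent of $Z_l$. So $Z_l$ lies in one of the sets $D_{y(z,z')}$ with probability at most $m\varepsilon$. Every consecutive pair of the full sample that does not involve $Z_l$ is among these pairs. The total failure probability is thus at most $(2m+8m(m-1)+m^2)\varepsilon\le9m^2\varepsilon$.
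\end{proof}

\begin{lemma}\label{lem:two}
Let $F\subseteq\bT\setminus\{\emptyset\}$ be finite, and for $I\in F$ let $D_I$ be a Borel set with $|D_I|\le\varepsilon$. With probability at least $1-9n^3\varepsilon$, for every $I\in F$ with $\#\tr_n(I)\ge2$ there is $J\in F$ with $\tr_n(J)=\tr_n(I)$ and $\tr_n(D_J)=\emptyset$.
\end{lemma}

\begin{proof}
Let $U_{1:n}<\dots<U_{n:n}$ be the order statistics, and let $G_0,\dots,G_n$ be the components of their complement in $[0,1]$, from left to right. Almost surely no $U_i$ is an endpoint of a member of $F$. For $1\le a<b\le n$, say that $I$ has \emph{type} $(a,b)$ if its endpoints lie in $G_{a-1}$ and $G_b$. This means that its trace consists of the nodes of ranks $a,\dots,b$.

Fix $a<n$ and condition on $U_{1:n},\dots,U_{a:n}$. The other $n-a$ points form a uniform sample from $W=[U_{a:n},1]$. Consider the members of $F$ with left endpoint in $G_{a-1}$ and right endpoint in $W$. Apply Lemma \ref{lem:one} to their right endpoints, keeping one interval for each such point. The failure probability is at most
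\[
9(n-a)^2\varepsilon\;\bE\frac1{1-U_{a:n}}=9n(n-a)\varepsilon.
\]
Outside this event, each type $(a,b)$ that occurs is the type of some $J$ such that $D_J$ avoids $U_{a+1:n},\dots,U_{n:n}$.

Now fix $b>1$ and condition instead on $U_{b:n},\dots,U_{n:n}$. Consider those $J\in F$ with left endpoint in $[0,U_{b:n}]$ and right endpoint in $G_b$ for which $D_J$ avoids $U_{b:n},\dots,U_{n:n}$. This family is determined by the conditioning. Apply Lemma \ref{lem:one} to its left endpoints and the other $b-1$ sample points. The failure probability is at most $9n(b-1)\varepsilon$.

Suppose that none of these failures occurs and that the type $(a,b)$ is present. Since $b\ge a+1$, the interval found in the first step belongs to the family used in the second. The second step then gives an interval of type $(a,b)$ whose exceptional set avoids the whole sample. The failure probabilities sum to at most $9n^2(n-1)\varepsilon$.
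\end{proof}

The last lemma is needed only for general EIHs.

\begin{lemma}\label{lem:cont}
For every Borel set $B\subseteq(0,1)^n$ and every family $\mathtt H$ of subsets of $[n]$, the probability $\bP((U_1,\dots,U_n)\in B,\ H_n(K,q)=\mathtt H)$ is continuous on $\cK^*$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. For $u$ with distinct coordinates let $g(u)=\min_{i\ne j}|u_i-u_j|$. Let $T(K,u)$ be the set of traces of $K$ with at least two elements. Put $s_i(K,u)=0$ if $\{i\}$ is a trace of $K$, and $s_i(K,u)=1/\ell_K(u_i)$ otherwise. If $\ell_K(u_i)<g(u)$, then $\{i\}$ is a trace. Hence $s_i\le1/g$. Given the positions $u$, the singletons $\{i\}$ are missing from $H_n(K,q)$ independently, with probabilities $s_i(K,u)q(u_i)$.

Let $(K_m,q_m)\to(K,q)$, with versions satisfying $0\le q_m\le\ell_{K_m}$ everywhere, and let $u$ be generic for $K$. Every trace of $K$ is a trace of $K_m$ for large $m$. Conversely, suppose that along a subsequence some $I_m\in K_m$ have a fixed trace $S$ and lengths bounded away from zero. A limit point $I$ is then a non-empty member of $K$ with $\tr_u(I)\subseteq S\subseteq\tr_u(\bar I)$. By genericity,
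\begin{equation}\label{eq:limittrace}
\text{$S$ is the trace of members of $K$ with length arbitrarily close to $|I|$.}
\end{equation}
An interval containing two of the $u_i$ has length at least $g(u)$. So $T(K_m,u)=T(K,u)$ for large $m$.

We claim that also
\begin{equation}\label{eq:si}
\big(s_i(K_m,u)-s_i(K,u)\big)\,q_m(u_i)\longrightarrow0.
\end{equation}
It suffices to check this along subsequences on which $\ell_{K_m}(u_i)$ has a limit $\lambda$. If $\lambda=0$, then $q_m(u_i)\to0$ and the first factor is bounded. Let $\lambda>0$. Then \eqref{eq:limittrace} shows that, for large $m$, the set $\{i\}$ is a trace of $K_m$ exactly when it is a trace of $K$. Furthermore $\ell_K(u_i)\le\lambda$. This is trivial if $\lambda=1$, and otherwise it follows from \eqref{eq:limittrace} applied to intervals $I_m\ni u_i$ with $|I_m|\to\lambda$. Upper semicontinuity gives $\ell_K(u_i)=\lambda$, and \eqref{eq:si} follows.

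By inclusion--exclusion it is enough to prove, for each family $\mathtt G$ and each $S\subseteq[n]$, that
\[
\int_B1\{T(K_m,u)=\mathtt G\}\prod_{i\in S}s_i(K_m,u)q_m(u_i)\,du
\]
converges to the same expression for $(K,q)$. The integrand lies in $[0,1]$, so we may assume that $g$ is bounded away from zero on $B$. By \eqref{eq:si} and dominated convergence, replacing $K_m$ by $K$ changes the integral by $o(1)$. Finally, $\prod_{i\in S}q_m(u_i)$ converges weakly in $L^2((0,1)^n)$ to $\prod_{i\in S}q(u_i)$, as one sees by testing against product functions.
\end{proof}

We can now prove the theorems, starting with the quantitative ones.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
If $\delta(K,K')<t$, then for a suitable $\varphi$ the pairs $(I,I')$ with $|\varphi(I)\sd I'|<t$ form a correspondence of distortion at most $2t$. This gives the first inequality.

Let $t>\dgh(X(K),X(K'))$ and choose a correspondence $R$ with $\dis(R)<2t$. Pick finitely many pairs $(I_r,I'_r)\in R$ such that the $I_r$ form a $t$-net of $K$ and the $I'_r$ form a $t$-net of $K'$. Since $(\emptyset,\emptyset)\in R$, the second identity in \eqref{eq:helly} shows that Proposition \ref{prop:stab} applies with $\varepsilon=3t$. Hence $\delta(K,K')\le(3C_0+1)t$.
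\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
a) By Theorem \ref{thm:stab} it suffices to show
\begin{equation}\label{eq:count}
\dtv(P^n_K,P^n_{K'})\le18n^3\delta(K,K').
\end{equation}
This also shows that $P_K$ depends only on $X(K)$.

Let $\varepsilon>\delta(K,K')$ and take a rearrangement $\varphi$ that achieves Hausdorff distance less than $\varepsilon$. Let $H'_n$ be sampled from $K'$ at the iid uniform points $\varphi(U_i)$. For $I\in K$ choose $I'\in K'$ such that $D_I=I\sd\varphi^{-1}(I')$ has measure at most $\varepsilon$. If $\tr_n(D_J)=\emptyset$, then $\tr_n(J)\in H'_n$. So, by Lemma \ref{lem:two}, all traces of a given finite $F\subseteq K$ belong to $H'_n$ with probability at least $1-9n^3\varepsilon$. Let $F$ increase to a dense subset of $K$. By Lemma \ref{lem:generic} we obtain $\bP(H_n(K)\not\subseteq H'_n)\le9n^3\varepsilon$. The other inclusion is symmetric, and \eqref{eq:count} follows.

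b) Combine Lemma \ref{lem:lln} with the inequality $\bP(\Delta_n>s)\le2\exp(-2ns^2)$ of \cite{massart}.

c) Let $n\ge9$. Divide $(0,\frac13)$ into $n$ equal open intervals $A_1,\dots,A_n$, and $(\frac23,1)$ into $n$ equal open intervals $B_1,\dots,B_n$. We call these \emph{blocks}. For $s,t\in[n]$ let $y_t$ be the midpoint of $B_t$, and put
\[
x_{st}=\frac{s-1}{3n}+\frac1{9n}+\frac{t-1}{9n^2}.
\]
The intervals $Z_{st}=(x_{st},x_{st}+n^{-3})$ are disjoint, and $Z_{st}$ lies in the middle third of $A_s$. Let $K$ consist of $\emptyset$, the blocks and the intervals $(x_{st},y_t)$. Let $K'$ contain in addition the intervals $(x_{st}+n^{-3},y_t)$. Then $\dgh(X(K),X(K'))\le n^{-3}$.

Call an edge \emph{large} if it has more than $n/4$ elements and \emph{small} otherwise. Let $E$ be the property that there are two distinct large edges and two distinct small edges such that both small edges overlap both large ones. With probability tending to one, $[\frac13,\frac23]$ contains more than $n/4$ sample points and no block does. On this event the traces of blocks are small, and the traces of all other non-empty members of $K'$ are large. The only small edges that can overlap the trace of $(x_{st},y_t)$ are then the traces of $A_s$ and $B_t$. These determine $(s,t)$, so $H_n(K)$ fails $E$.

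The union of the $Z_{st}$ has measure $1/n$. With probability $(1-1/n)^{n-1}\ge\exp(-1)$ it contains exactly one sample point, say in $Z_{st}$. Given this, the other points hit both outer thirds of $A_s$ and both halves of $B_t$ with probability tending to
\[
\big(1-\exp(-1/9)\big)^2\big(1-\exp(-1/6)\big)^2>0.
\]
In that case $(x_{st},y_t)$ and $(x_{st}+n^{-3},y_t)$ have distinct traces, and both overlap the traces of $A_s$ and $B_t$. Thus $H_n(K')$ satisfies $E$ with probability bounded away from zero. This gives the first pair.

For the second pair take $\{\emptyset,(0,\frac12)\}$ and $\{\emptyset,(0,\frac12+t)\}$ with $t=(8n)^{-1/2}$. Their edge spaces are at distance $t/2$. Both samples are the same function of $n$ coin tosses, with success probabilities $\frac12$ and $\frac12+t$. The relative entropy per toss is at most $4t^2$, so Pinsker's inequality bounds the total variation distance by $\sqrt{2n}\,t=\frac12$.
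\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:count} and Theorem \ref{thm:stab}, the map $X\mapsto P_X$ is well defined and continuous. Its image is $\erg(\EIH)$ by Gerstenberg's theorem. Lemma \ref{lem:lln} and the Glivenko--Cantelli theorem show that $X(H_n)\to X$ almost surely under $P_X$. The map is therefore injective, and it is a homeomorphism because $\fX$ is compact.

An arbitrary EIH has law $\int P_X\,d\mu(X)$ for some $\mu$. So the limit $X_\infty$ exists almost surely, and it is invariant under finite permutations. Since $P_X(X_\infty=X)=1$, the law of $X_\infty$ is $\mu$ and the conditional law of $H$ is $P_{X_\infty}$. By ergodicity, an invariant event $A$ coincides almost surely with $\{P_{X_\infty}(A)=1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Each $P_{K,q}$ is the law of a general EIH, and it is ergodic by the Hewitt--Savage zero-one law. For the converse we compare sampling with and without replacement, as in \cite{df}. Let $H$ be a general EIH. Choose an admissible order for $H_N$ by a fixed rule, let $K_N$ be the scaled family, and put $q_N=\ell_{K_N}$. Sample independently of $H$. Almost surely $H_n(K_N,q_N)$ consists of traces only.

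With probability at least $1-n^2/N$, the points $U_1,\dots,U_n$ fall into distinct cells $((j-1)/N,j/N)$. Given this event, $H_n(K_N,q_N)$ is the restriction of $H_N$ to an independent uniform $n$-tuple of distinct nodes, and so has the law of $H_n$. Let $\mu$ be a limit point of the laws of $(K_N,q_N)$ on the compact space $\cK^*$. By Lemma \ref{lem:cont}, the law of $H$ is $\int P_{K,q}\,d\mu$. If this law is an extreme point, it equals $P_{K,q}$ for $\mu$-almost every $(K,q)$.

(i)$\Rightarrow$(ii). For $H_n=H_n(K,q)$, the Glivenko--Cantelli theorem gives, almost surely,
\begin{equation}\label{eq:marks}
M_i:=\lim_{n\to\infty}\min\big(\{\#e/n:i\in e\in H_n\}\cup\{1\}\big)=\ell_K(U_i)\,1\{V_i\ell_K(U_i)<q(U_i)\}.
\end{equation}
The pairs $(U_i,M_i)$ are iid with $\bE[M_i\mid U_i]=q(U_i)$. By the strong law and monotonicity of distribution functions, $n^{-1}\sum_{i\le n}M_i1_A(U_i)\to\int_Aq$ almost surely, uniformly over intervals $A$. Equip $X(H_n)$ with the second pseudometric $n^{-1}\sum_{i\in e\sd f}M_i$ and the number $n^{-1}\sum_{i\le n}M_i$. The correspondence of Lemma \ref{lem:lln} shows that these objects converge almost surely to $(K,q)$ in $d^*$. They are functions of $H$ alone, so (i) implies (ii) by the triangle inequality.

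(ii)$\Rightarrow$(iii). Take correspondences for which both distortions tend to zero. Their closures have a Hausdorff limit point in $K\times K'$. As $d_q\le d$ and $d_{q'}\le d$, this limit is a correspondence for which both distortions vanish. It is the graph of the required isometry.

(iii)$\Rightarrow$(i). Let $K_0\ni\emptyset$ be countable and dense in $K$. Define maps to $\{0,1\}^{K_0}$ by
\[
\xi(u)=(1_I(u))_{I\in K_0},\qquad\xi'(u)=(1_{f(I)}(u))_{I\in K_0}.
\]
A finite measure on $\{0,1\}^{K_0}$ is determined by its total mass and by the masses of the sets on which finitely many given coordinates equal one. So, by \eqref{eq:helly}, Lebesgue measure has the same image under $\xi$ and $\xi'$. Likewise, $q\,du$ under $\xi$ and $q'\,du$ under $\xi'$ have the same image $\nu$.

By density, $\ell_K=\Lambda\circ\xi$ and $\ell_{K'}=\Lambda\circ\xi'$, where $\Lambda(z)=\inf(\{|I|:z_I=1\}\cup\{1\})$. Therefore
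\[
\bP\big(\xi(U_i)\in A,\ V_i\ell_K(U_i)<q(U_i)\big)=\int_{A\cap\{\Lambda>0\}}\Lambda^{-1}\,d\nu,
\]
and the same holds for the primed objects. The iid pairs $(\xi(U_i),1\{V_i\ell_K(U_i)<q(U_i)\})$ thus have the same law as their primed counterparts. By Lemma \ref{lem:generic}, both hypergraphs are almost surely the same function of these pairs.

Finally, $d^*$ is continuous on $\cK^*\times\cK^*$, since weak convergence of functions $0\le q_m\le1$ implies uniform convergence of their integrals over intervals. The map $(K,q)\mapsto P_{K,q}$ is continuous by Lemma \ref{lem:cont}. The last assertion now follows from (i)$\Leftrightarrow$(ii) by passing to convergent subsequences in $\cK^*$.
\end{proof}

\section{rearrangements of intervals}\label{sec:rearr}

It remains to prove Proposition \ref{prop:stab}. Comparing endpoints does not work: the two families may be arranged in different orders, and even in the same order the errors can add up along a chain of overlapping intervals. For laminar families, on the other hand, one can match the sets from the smallest upwards without accumulating errors. We reduce to that case by showing that every family of intervals and a suitable laminar family can be expressed through each other by formulas of bounded size.

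In this section, sets that differ in finitely many points are identified. A \emph{combination} of sets is a set built from them with $\cup$, $\cap$ and $\setminus$.

\begin{lemma}\label{lem:laminar}
Let $\cI\subseteq\bT\setminus\{\emptyset\}$ be finite, with all endpoints distinct. There is a finite laminar family $\cL\subseteq\bT\setminus\{\emptyset\}$ such that
\begin{enumerate}[a)]
\item every member of $\cL$ is a combination of at most six members of $\cI$;
\item every member of $\cI$ is a symmetric difference of at most five members of $\cL$.
\end{enumerate}
\end{lemma}

The proof uses a breadth-first search of the overlap graph, a device familiar from Gy\'arf\'as \cite{gyarfas}. The statement is related to the fact that outerstring graphs are quasi-isometric to outerplanar graphs; see \cite[Section 3]{davies} and the references there.

\begin{proof}
The \emph{overlap graph} joins two members of $\cI$ if they overlap. For an endpoint $x$, let $I_x$ be the member of $\cI$ with that endpoint. Let $\rho(x,y)$ be the graph distance between $I_x$ and $I_y$, and let $\langle x,y\rangle$ be the open interval between $x$ and $y$. If $\rho(x,y)\le1$, then $\langle x,y\rangle$ is a combination of $I_x$ and $I_y$. Since $\langle x,z\rangle=\langle x,y\rangle\sd\langle y,z\rangle$, it follows that
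\begin{equation}\label{eq:path}
\rho(x,y)\le5\quad\Longrightarrow\quad\langle x,y\rangle\text{ is a combination of at most six members of }\cI.
\end{equation}

\emph{Construction.} We place the members of $\cI$ in rounds, until none is left. Let $P_k$ be the set of endpoints of the intervals placed in the first $k$ rounds, with $P_0=\emptyset$. The \emph{gaps} of round $k$ are the components of $\bR\setminus P_{k-1}$. A gap $(a,b)$ is \emph{tight} if it is bounded and $\rho(a,b)\le4$.

If no unplaced interval meets $P_{k-1}$, then round $k$ is a \emph{seed round}. We place one inclusion-maximal unplaced interval and add it to $\cL$.

Otherwise round $k$ is \emph{ordinary}, and we place all unplaced intervals that meet $P_{k-1}$. For each new endpoint $x$, let $\hat x$ be the point of $I_x\cap P_{k-1}$ nearest to $x$. It is an end of the gap $(a,b)$ that contains $x$. If this gap is tight, we add $(a,x)$ and $(a,b)$ to $\cL$. If it is not tight, we add $\langle x,\hat x\rangle$.

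The construction has the following property.
\begin{quote}
$(\star)$ If $I$ is placed in an ordinary round $k$, then $I\cap P_{k-2}=\emptyset$. For every $z\in I\cap P_{k-1}$, the interval $I_z$ was placed in round $k-1$ and overlaps $I$.
\end{quote}
Indeed, if $I$ met $P_{k-2}$, it would have been placed earlier. So $I_z$ was placed in round $k-1$. If that round was ordinary, then $I_z$ meets $P_{k-2}$, and otherwise $I_z$ was maximal among the unplaced intervals. In both cases $I_z\not\subseteq I$. As $I$ contains an endpoint of $I_z$, the two overlap.

In particular $\rho(x,\hat x)\le1$. The endpoints of every member of $\cL$ are therefore at $\rho$-distance at most five, and a) follows from \eqref{eq:path}.

\emph{Laminarity.} An interval added in round $k$ lies in a gap of that round. It contains no endpoint of an earlier member of $\cL$, and so overlaps none of them. Intervals added in different gaps of one round are disjoint, and those added in a tight gap are nested. In a gap $(a,b)$ that is not tight, an overlap could only occur between $(a,x)$ and $(y,b)$, where $\hat x=a$, $\hat y=b$ and $y<x$. But then $I_x$ and $I_y$ overlap, so $\rho(a,b)\le3$ and the gap is tight after all.

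\emph{Proof of b).} An interval placed in a seed round belongs to $\cL$. Let $I=(x,y)$ be placed in an ordinary round $k$, and put $z=\hat x$ and $w=\hat y$. Then $I$ is the disjoint union of $(x,z)$, $(z,w)$ and $(w,y)$. The last piece belongs to $\cL$. The first belongs to $\cL$ or is the difference of two nested members. It remains to show that $(z,w)$ is such a difference when $z<w$.

By $(\star)$, both $z$ and $w$ were new in round $k-1$, and they lie in the same gap $(a,b)$ of that round. The round was ordinary, since otherwise $I_z=(z,w)$ would not overlap $I$. If $\hat z\ne\hat w$, then $\{\hat z,\hat w\}=\{a,b\}$, and the walk $I_{\hat z},I_z,I,I_w,I_{\hat w}$ shows that the gap is tight. If the gap is tight, then $(z,w)=(a,w)\sd(a,z)$. If it is not, then $\hat z=\hat w$ and $(z,w)=\langle z,\hat z\rangle\sd\langle w,\hat w\rangle$. In both cases the two intervals belong to $\cL$.
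\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Move each $I_r$ by at most $\varepsilon$ in the metric $d$, so that all $I_r$ are non-empty and all $2N$ endpoints are distinct. The hypothesis then holds with $3\varepsilon$, and we lose an additional $\varepsilon$ in the conclusion. Put $\eta=3^{32}\varepsilon$.

\emph{Step 1: transferring the laminar family.} The indicator of a combination of $k$ sets is a multilinear polynomial in their indicators. By M\"obius inversion, the absolute values of its coefficients sum to at most $\sum_{S\subseteq[k]}2^{\#S}=3^k$. By \eqref{eq:helly}, the integral of each monomial changes by at most $3\varepsilon$ when the $I_r$ are replaced by the $I'_r$. Hence the measure of a combination of at most $31$ intervals changes by at most $\eta$.

Let $\cL$ be given by Lemma \ref{lem:laminar} for the family $(I_r)$. For $L\in\cL$ fix an expression in at most six of the $I_r$, and let $A_L$ be the same expression in the $I'_r$. For $L,M\in\cL$ we obtain
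\begin{equation}\label{eq:approx}
\big||A_L|-|L|\big|\le\eta,\qquad
|A_L\setminus A_M|\le\eta\ \text{ if }L\subseteq M,\qquad
|A_L\cap A_M|\le\eta\ \text{ if }L\cap M=\emptyset.
\end{equation}
Write $I_r=L_1\sd\cdots\sd L_j$ with $j\le5$. Then $I_r\sd L_1\sd\cdots\sd L_j$ is a null combination of at most $31$ intervals, so
\begin{equation}\label{eq:back}
|I'_r\sd A_{L_1}\sd\cdots\sd A_{L_j}|\le\eta.
\end{equation}

\emph{Step 2: making it exactly laminar.} Let $N_L$ be the set of points within distance $\eta$ of an endpoint of one of the intervals in the expression for $A_L$. Then $|N_L|\le24\eta$. For $u\notin N_L$, the interval $(u-\eta,u+\eta)$ is contained in $A_L$ or disjoint from it. Put
\[
B_M=\bigcup_{L\in\cL,\ L\subseteq M}(A_L\setminus N_L).
\]
Clearly $L\subseteq M$ implies $B_L\subseteq B_M$. If $L\cap M=\emptyset$, then $B_L\cap B_M=\emptyset$. Otherwise some $L'\subseteq L$ and $M'\subseteq M$ would satisfy $|A_{L'}\cap A_{M'}|\ge2\eta$, contrary to \eqref{eq:approx}. In the same way, a point of $B_M$ outside $A_M\cup N_M$ would give $|A_L\setminus A_M|\ge2\eta$ for some $L\subseteq M$. Thus $B_M\sd A_M\subseteq N_M$, and
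\begin{equation}\label{eq:B}
|B_M\sd A_M|\le24\eta,\qquad\big||B_M|-|M|\big|\le25\eta.
\end{equation}

\emph{Step 3: matching.} We construct $\varphi$ by running through $\cL$ in order of increasing length. At $L$, we match as much as possible of the unmatched part of $L$ with the unmatched part of $B_L$. All sets involved are finite unions of intervals, so this can be done by a piecewise translation.

Every earlier $L'$ satisfies either $L'\subseteq L$ and $B_{L'}\subseteq B_L$, or $L'\cap L=\emptyset$ and $B_{L'}\cap B_L=\emptyset$. So, both before and after the step at $L$, the matched part of $L$ is mapped onto the matched part of $B_L$. After the step, one of the two sets is completely matched. At the end we match the remaining parts of $(0,1)$ by any piecewise translation. For every $L$, one of $\varphi(L)$ and $B_L$ then contains the other.

By \eqref{eq:B} we get $|\varphi(L)\sd B_L|\le25\eta$, and hence $|\varphi(L)\sd A_L|\le49\eta$. Together with \eqref{eq:back} this gives $|\varphi(I_r)\sd I'_r|\le5\cdot49\eta+\eta$. So $C_0=246\cdot3^{32}+1$ will do.
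\end{proof}

\begin{remark}
The exact theorem of \cite{fg} requires only one of the families to consist of intervals. The linear estimate requires both. Compare a partition of $(0,1)$ into $m\ge2$ equal intervals with $m$ independent sets of measure $1/m$. The intersection lengths agree up to $m^{-2}$. But the independent sets cover measure at most $\frac34$, so every rearrangement leaves an error of at least $1/(4m)$ for some index.
\end{remark}

\section{applications}\label{sec:appl}

\subsection{Hierarchies and partitions}
A \emph{hierarchy} on $[n]$ is a laminar family that contains $\emptyset$, $[n]$ and all singletons. Hierarchies are interval hypergraphs \cite[Section 5.1]{ger}. In a pointed metric space put $\|x\|=d(o,x)$ and $(x|y)=\frac12(\|x\|+\|y\|-d(x,y))$.

\begin{corollary}
The ergodic laws of exchangeable hierarchies correspond homeomorphically to those $X\in\fX$ that contain a point with $\|x\|=1$ and satisfy $(x|y)\in\{0,\|x\|,\|y\|\}$ for all $x,y$.
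\end{corollary}

\begin{proof}
By \eqref{eq:helly}, the conditions say that $K$ is laminar and contains $(0,1)$. Such a family yields hierarchies. If two members of $K$ overlap, their traces eventually overlap. If $(0,1)\notin K$, then by compactness the lengths in $K$ are bounded away from one, so eventually $[n]\notin H_n(K)$. Now apply Theorem \ref{thm:main}.
\end{proof}

This is an alternative to Forman's parametrization \cite{forman}, and the bounds a) and b) of Theorem \ref{thm:rates} apply to it. If $K$ consists of disjoint intervals, then $X(K)$ is formed by the centre and the tips of a star whose arms have the lengths of these intervals. Its isometry class is Kingman's ranked sequence of frequencies.

\subsection{Limits of finite interval hypergraphs}
Let $\mathtt H_m$ be interval hypergraphs on $[N_m]$ with $N_m\to\infty$. Call the sequence \emph{convergent} if, for every $n$, the restriction of $\mathtt H_m$ to a uniform $n$-tuple of distinct nodes converges in law.

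\begin{corollary}
The sequence $(\mathtt H_m)$ is convergent if and only if the edge spaces $X(\mathtt H_m)$ converge in $\dgh$. Every element of $\fX$ is such a limit.
\end{corollary}

\begin{proof}
Sampling from the scaled family shows that the law of the restriction is within $n^2/N_m$ of $P^n_{X(\mathtt H_m)}$ in total variation. Both claims now follow from Theorem \ref{thm:main}.
\end{proof}

\subsection{Rigidity and normal forms}
The isometries in Theorem \ref{thm:start} have a simple form. The next statement is the continuous analogue of the classical rigidity of overlap-connected interval hypergraphs \cite{fg,kkv}.

\begin{corollary}\label{cor:rigid}
On each component of the overlap graph of $K\setminus\{\emptyset\}$, an isometry $f:K\to K'$ is induced by a map $x\mapsto c\pm x$. In particular, if this graph is connected and $K$ covers $(0,1)$, then $P_{K'}=P_K$ holds only for $K'=K$ and for its mirror image.
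\end{corollary}

\begin{proof}
By \eqref{eq:helly}, $f$ preserves the lengths of finite intersections. This settles components with one member. If $I$ and $J$ overlap, exactly one map $x\mapsto c\pm x$ sends them to $f(I)$ and $f(J)$. Two intervals $J,J'$ that overlap $I$ do so on the same side exactly when $|I\cap J\cap J'|=\min\{|I\cap J|,|I\cap J'|\}$. As $f$ preserves this condition, the maps for $(I,J)$ and $(I,J')$ coincide. The claim follows by connectedness.
\end{proof}

For partitions, ranking the frequencies gives a normal form that depends continuously on the law. Interval hypergraphs have no such normal form.

\begin{corollary}
The map $K\mapsto P_K$ has no continuous right inverse.
\end{corollary}

\begin{proof}
For $a\in\{\frac16,\frac13\}$ and $0\le t<\frac16$ let
\[
K_{a,t}=\big\{\emptyset,\ (0,a),\ (a-t,\tfrac12+t),\ (\tfrac12,1)\big\}.
\]
For $t>0$, Corollary \ref{cor:rigid} shows that a right inverse must select $K_{a,t}$ or its mirror image. As $t\to0$, the laws for the two values of $a$ have the same limit, because $K_{1/6,0}$ and $K_{1/3,0}$ are isometric. But these two families are neither equal nor mirror images of each other.
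\end{proof}

\subsection{Ordered hypergraphs without singletons}
Consider exchangeable sequences $(H_n,l_n)_{n\in\bN}$, consistent under restriction, in which $H$ is a general EIH and $l_n$ is an admissible order for $H_n$. When all singletons are present, these encode the erased-interval processes of \cite{ger}. The next result extends the homeomorphism of \cite[Theorem 2.4]{ger}, which is the case $q=0$.

\begin{corollary}
Sampling $H_n(K,q)$ together with the order of $U_1,\dots,U_n$ defines a homeomorphism from $\cK^*$ onto the set of ergodic laws of such sequences.
\end{corollary}

\begin{proof}
Continuity is Lemma \ref{lem:cont}. Ergodicity and surjectivity follow as in the proof of Theorem \ref{thm:general}, with $l_N$ as the admissible order. For injectivity, note that $U_i$ is the almost sure limit of the rank of $i$ in $l_n$ divided by $n$. By the Glivenko--Cantelli theorem, $K$ is the Hausdorff limit of the scaled families. By \eqref{eq:marks}, $q(U_1)=\bE[M_1\mid U_1]$. So the law determines $(K,q)$, and compactness of $\cK^*$ completes the proof.
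\end{proof}

\subsection{Outlook}
We have made no attempt to optimize the constant in Theorem \ref{thm:stab}, and its best value is presumably small. Our rates concern hypergraphs that contain all singletons; the optimal modulus of continuity in Theorem \ref{thm:general} remains open. It would also be interesting to know for which other classes of set systems, such as circular-arc hypergraphs, the edge space determines the ergodic law.

\end{document}
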